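# Diameter and Eccentricities After One Edge Failure: Sharper Hardness and Exact Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Lincoln, Neumann and Vassilevska Williams showed that, under the BMM hypothesis, a combinatorial $(4/3-\varepsilon)$-approximation of the diameter after one edge failure needs essentially cubic preprocessing or essentially quadratic query time. We raise $4/3$ to $7/5$ and show that $7/5$ is a barrier for deterministic reductions. We also make their eccentricity oracle exact. In undirected unweighted graphs we compute all eccentricities under all single failures in $\tilde O(mn)$ time. The overhead beyond a distance sensitivity oracle is $\tilde O(n^2)$, where the best previous bound was $O(n^{2.7228})$. For weighted directed graphs we reduce the overhead to $n^{(3+\omega)/2+o(1)}$. Finally, under the combinatorial clique hypothesis, exact combinatorial oracles for sparse unweighted digraphs need essentially cubic preprocessing or essentially linear query time.

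## 1. Introduction

Let $G$ be a (strongly) connected graph with $n$ vertices and $m$ edges. Weights, if present, are polynomially bounded positive integers. After preprocessing $G$:

- a *diameter oracle* receives an edge $e$ and returns $\operatorname{diam}(G-e)$;
- an *eccentricity oracle* receives $(s,e)$ and returns $\operatorname{ecc}_{G-e}(s)=\max_t d_{G-e}(s,t)$;
- a *distance sensitivity oracle* (DSO) receives $(s,t,e)$ and returns $d_{G-e}(s,t)$.

An oracle has *stretch* $\sigma$ if it returns a value in $[x,\sigma x]$ when the true value is $x$. Query time includes the time to process the deletion.

As usual, "combinatorial" informally excludes fast matrix multiplication and similar algebraic methods. Our lower bounds are explicit reductions from two hypotheses.

- **BMM hypothesis.** For no $\delta>0$ does a combinatorial algorithm multiply Boolean $N\times N$ matrices in $O(N^{3-\delta})$ time. The same statement for triangle detection is equivalent [VW10]. The best known combinatorial bound is $N^3/2^{\Omega(\sqrt{\log N})}$ [CLW26].
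- **Combinatorial clique hypothesis.** For no $k\ge3$ and $\delta>0$ does a combinatorial algorithm detect a $k$-clique in an $N$-vertex graph in $O(N^{k-\delta})$ time.

### Previous results

**Lower bounds.** Henzinger et al. [HLNV17] proved that, under BMM, no combinatorial diameter or eccentricity oracle for undirected unweighted graphs has stretch $4/3-\varepsilon$, preprocessing time $O(n^{3-\delta})$ and query time $O(n^{2-\delta})$. Hiken, Kirkpatrick, Nogler and Vassilevska Williams [HKNV26] proved hardness of stretch $3/2-\varepsilon$ for both problems. Their reduction makes $O(n^2)$ queries, so it excludes only query time $O(n^{1-\delta})$.

**Upper bounds.** For unweighted graphs of diameter $D$, [HLNV17] gave stretch $1+\varepsilon$ for the diameter, the radius and all eccentricities, with constant query time and preprocessing time $\tilde O(mn+n^{1.5}\sqrt{Dm/\varepsilon})$. Bilò, Cohen, Friedrich and Schirneck [BCFS21] improved this to $\tilde O(mn+n^2/\varepsilon)$ for the diameter.

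A choice of shortest paths $\pi(s,t)$ is *canonical* if every subpath of a chosen path is chosen. Let $T_0$ be the time to build a constant-query DSO and canonical paths, represented by their first and last edges. Lexicographically first shortest paths are canonical, so the combinatorial DSO of Bernstein and Karger [BK09] gives $T_0=\tilde O(mn)$. For unweighted graphs, randomized algebraic methods give $T_0=O(n^{2.529})$ [KS23, GR21].

The best previous preprocessing times for constant-time queries are from [HKNV26]:

- $T_0+\tilde O(n^2)$ for the exact diameter;
- $T_0+\tilde O(n^2\operatorname{poly}(1/\varepsilon))$ for eccentricities with stretch $1+\varepsilon$;
- $T_0+O(n^{2.88})$ for exact eccentricities, improved to $T_0+O(n^{2.7228})$ in their appendix. That paper works with the bound $\omega<2.3714$ on the matrix multiplication exponent.

### New results

**Theorem 1.** Assume the BMM hypothesis and let $\varepsilon,\delta>0$. In each row below, no combinatorial oracle for unweighted graphs has preprocessing time $O(n^{3-\delta})$, the stated query time, and stretch $\sigma-\varepsilon$.

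| Problem | Graphs | Query time | $\sigma$ | Previous $\sigma$ |
|---|---|---|---|---|
| diameter | undirected | $O(n^{2-\delta})$ | **7/5** | 4/3 [HLNV17] |
| eccentricities | undirected | $O(n^{2-\delta})$ | **3/2** | 4/3 [HLNV17] |
| diameter | directed | $O(n^{2-\delta})$ | **3/2** | 4/3 [HLNV17] |
| eccentricities | directed | $O(n^{2-\delta})$ | **2** | 4/3 [HLNV17] |
| eccentricities | undirected | $O(n^{1-\delta})$ | **5/3** | 3/2 [HKNV26] |

**Theorem 2.** There are oracles of size $O(n^2)$ that report any eccentricity, the radius and the diameter of $G-e$ in $O(1)$ time, with the following expected preprocessing times.

- **(a)** Exact, for undirected graphs with weights in $\{1,\dots,W\}$: $\;T_0+\tilde O(Wn^2)$.
- **(b)** Exact, for all weighted directed or undirected graphs: $\;T_0+n^{(3+\omega)/2+o(1)}$.
- **(c)** Stretch $1+\varepsilon$ with $0<\varepsilon\le1$, for unweighted digraphs: $\;T_0+O(n^2/\varepsilon)$.

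The reductions in (a) and (c) are combinatorial.

Thus undirected unweighted graphs have an exact oracle with preprocessing time $\tilde O(mn)$, the cost of one breadth-first search per vertex up to logarithmic factors. Algebraically, the time is $O(n^{2.529})$.

The exponent in (b) is below $2.686$ for the value of $\omega$ used in [HKNV26]. It is at most $2.625$ under the recently announced bound $\omega\le9/4$ [OAI26]. Part (c) is elementary. We include it because the next theorem shows that the additive terms in both (a) and (c) are optimal.

**Theorem 3.** Assume the combinatorial clique hypothesis, and fix $0<\beta\le1$ and $\delta>0$. On graphs with $O(n)$ edges, no combinatorial eccentricity oracle has preprocessing time $O(n^{2+\beta-\delta})$ and query time $O(n^{1-\delta})$ in either of these settings:

- **(a)** exact answers, on undirected graphs with integer weights at most $n^\beta$;
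- **(b)** stretch $1+n^{-\beta}$, on unweighted digraphs.

So on sparse unweighted graphs, exact combinatorial eccentricity oracles with constant query time cost $\tilde O(n^2)$ in the undirected case and, conditionally, $n^{3-o(1)}$ in the directed case. The diameter costs $\tilde O(n^2)$ in both cases [HKNV26].

The last result explains the constant $7/5$.

**Theorem 4.** There is a deterministic combinatorial data structure for undirected unweighted graphs that receives $G$ and $\tilde O(n^2)$ bits of untrusted advice. It has preprocessing time $\tilde O(n^{5/2})$ and query time $\tilde O(n^{3/2})$, and it may reject the advice at any point.

- Whatever the advice, every answer it gives estimates $\operatorname{diam}(G-e)$ with stretch $7/5$.
- For every $G$, some advice is never rejected.

Suppose a deterministic black-box combinatorial reduction from triangle detection extended the first row of Theorem 1 to stretch $7/5$. Running it with guessed advice would give a nondeterministic combinatorial algorithm that certifies triangle-freeness in truly subcubic time. We know of no such algorithm. This is a barrier in the sense of Carmosino et al. [CGI+16]. We do not claim an ordinary oracle with these parameters.

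## 2. Proof of Theorem 1

Let $\Gamma$ be an $N$-vertex graph without isolated vertices. We start from the standard four-layer graph, also used in [HLNV17]. Its layers $P,X,Y,Q$ contain copies $p_v,x_v,y_v,q_v$ of each vertex $v$. For each ordered pair $(u,v)$ of adjacent vertices it has the edges $p_ux_v$, $x_uy_v$ and $y_uq_v$.

For each $v$, add a vertex $x'_v$ to $X$ and a vertex $y'_v$ to $Y$, with edges $p_vx'_v$ and $y'_vq_v$. Add $x'_uy'_v$ for all $u,v$. Call the result the *core*, and put $e_v=x'_vy'_v$. After deleting $e_v$:

> (∗) Every pair $(p_u,q_w)\ne(p_v,q_v)$ is joined by a three-edge path in the core. The pair $(p_v,q_v)$ is joined by one if and only if $v$ lies in a triangle of $\Gamma$.

**Undirected graphs.** Attach a leaf to every vertex of $P\cup Q$. Add a vertex $h$ adjacent to all of $P$, and a vertex $h'$ adjacent to all of $Q$. The graph now has six layers, with edges only between consecutive layers.

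Every vertex in the first three layers is within distance 2 of $h$ and within distance 1 of $P$. The symmetric statement holds for the last three layers, with $h'$ and $Q$. Both statements remain true after deleting $e_v$.

- If $v$ lies in a triangle, (∗) gives diameter at most $5$ and $\operatorname{ecc}(p_v)\le4$.
- Otherwise $d(p_v,q_v)\ge5$, because the graph is bipartite. The leaves at $p_v$ and $q_v$ then give diameter at least $7$ and $\operatorname{ecc}(p_v)\ge6$.

**Directed graphs.** Fix a large constant $K$ and orient the core from $P$ to $Q$. Attach a path of $K$ new vertices leading into each $p_v$, called an *in-tail*. Attach a path of $K$ new vertices leading out of each $q_v$, called an *out-tail*. Add a new path with $K$ edges from a vertex $g$ to a vertex $g'$. Every vertex outside the in-tails gets an edge to $g$, and $g'$ gets an edge to every vertex outside the out-tails. Now delete $e_v$.

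- Suppose $v$ lies in a triangle. By (∗), the distance from an in-tail vertex to an out-tail vertex is at most $2K+3$. Every other pair is within distance $2K+2$ through $g$ and $g'$. So the diameter is at most $2K+3$. The same routes give $\operatorname{ecc}(p_v)\le K+3$.
- Otherwise every path from $p_v$ to $q_v$ traverses the whole path from $g$ to $g'$, so it has length at least $K+2$. The tails at $p_v$ and $q_v$ give diameter at least $3K+2$ and $\operatorname{ecc}(p_v)\ge2K+2$.

The two ratios tend to $3/2$ and $2$ as $K$ grows.

In all four cases $n=O(N)$, and $N$ queries decide whether $\Gamma$ has a triangle. The oracle would therefore detect triangles in truly subcubic time.

**The last row.** Let $A,B$ be Boolean $N\times N$ matrices, with $N\ge2$. Join $p_i$ to $x_k$ if $A_{ik}=1$, and $x_k$ to $q_j$ if $B_{kj}=1$. Discard every $x_k$ that has no neighbour $p_i$. For all $i,j$, add the edges $p_iz_j$, $z_jq_j$ and $q_jw_j$, where $z_j$ and $w_j$ are new vertices. The graph is bipartite.

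After deleting $p_iz_j$, every vertex except possibly $q_j$ and $w_j$ is within distance 3 of $p_i$. If $(AB)_{ij}=1$, then $d(p_i,q_j)=2$ and $\operatorname{ecc}(p_i)=3$. Otherwise $d(p_i,w_j)\ge5$. So $N^2$ queries determine $AB$. ∎

## 3. Proof of Theorem 2

Write $d=d_G$ and $\Delta(s,t,e)=d_{G-e}(s,t)-d(s,t)$. The paths $\pi(s,\cdot)$ form a tree, and only its edges can change the eccentricity of $s$. It therefore suffices to fill a table with one entry for each source and each edge of its tree.

The diameters and radii follow from this table. For each edge $e$, combine the entries involving $e$ with the largest and smallest eccentricities of the sources whose trees omit $e$. These are found by scanning the sources in order of their eccentricity in $G$. The scans skip $O(n^2)$ sources in total.

Sections 3.1 and 3.2 adapt the random priorities and the bottleneck formula of [BK09]. Canonical paths and monotonicity are also used in [HKNV26]. The new steps are in Sections 3.3 and 3.4.

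### 3.1 Intervals

Rank the vertices by a uniformly random permutation. An *interval* is a path $I=\pi(a,b)$, with $a\ne b$, whose two ends outrank all its inner vertices. Let $|I|$ be its number of edges. Define three sets.

- $S_I$ contains $s$ if $\pi(s,b)$ ends with $I$ and, in case $b$ outranks $a$, the vertex $a$ has the top rank on $\pi(s,a)$.
- $T_I$ contains $t$ if $\pi(a,t)$ begins with $I$ and, in case $a$ outranks $b$, the vertex $b$ has the top rank on $\pi(b,t)$.
- For $s\in S_I$, the set $U_I(s)$ contains those $t\in T_I$ for which $I$ is a subpath of $\pi(s,t)$.

**Lemma 5.**

1. Every edge of $\pi(s,t)$ lies in an interval $I$ with $s\in S_I$ and $t\in U_I(s)$.
2. If $s\in S_I$ and $t\in T_I\setminus U_I(s)$, then $\pi(s,t)$ contains no vertex of $I$.
3. Both $\sum_I|I|(|S_I|+|T_I|)$ and $\sum_I\sum_{s\in S_I}|U_I(s)|$ have expectation $O(n^2\log n)$. All these sets can be listed in expected time $\tilde O(n^2)$.

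*Proof.* (1) Mark each vertex of $\pi(s,t)$ that outranks all earlier vertices or all later vertices. The marks cut the path into *segments*. We claim that the segments are exactly the intervals $I$ with $s\in S_I$ and $t\in U_I(s)$.

Let $\pi(a,b)$ be a segment. The top vertex of $\pi(s,t)$ is marked, so by symmetry we may assume that it is $b$ or comes after $b$. Then $a$ and $b$ are consecutive prefix maxima. Hence $b$ outranks $a$, and $a$ outranks every other vertex before $b$. This gives all the required conditions.

Conversely, let $s\in S_I$ and $t\in U_I(s)$, and assume by symmetry that $b$ outranks $a$. Then $a$ and $b$ are prefix maxima of $\pi(s,t)$. No inner vertex of $I$ is marked, since both ends outrank it. This proves the claim, and (1) follows.

(2) Suppose $\pi(s,t)$ contains a vertex $v$ of $I$. Then it is $\pi(s,v)$ followed by $\pi(v,t)$. The first is a prefix of $\pi(s,b)$ and the second is a suffix of $\pi(a,t)$. So $\pi(s,t)$ contains $I$.

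(3) Each path has $O(\log n)$ marks in expectation, which bounds the second sum. For fixed $s,b,\ell$, the last $\ell$ edges of $\pi(s,b)$ form an interval with probability $2/(\ell(\ell+1))$. Therefore
$$\mathbb E\sum_I|I|\,|S_I|\le n^2\sum_{\ell<n}\frac{2}{\ell+1}=O(n^2\log n).$$
The bound for $T_I$ is symmetric.

If $t'$ immediately precedes $t$ on $\pi(s,t)$, the marks of $\pi(s,t)$ are obtained by appending $t$ to the marks of $\pi(s,t')$ and keeping the prefix and suffix maxima of that list. So we can list all segments and group them by interval, which gives the sets $U_I(s)$. These determine $S_I$, because $b\in U_I(s)$ for every $s\in S_I$. They also determine $T_I=U_I(a)$. ∎

### 3.2 The problem on one interval

Fix $I=\pi(a,b)$ and write $U(s)=U_I(s)$. Let $e_1,\dots,e_q$ be the edges of $I$ in order. In an undirected graph we omit bridges from this list, since their answer is always $\infty$, and we skip $I$ if the list is empty. In a digraph the values below may be $\infty$.

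For $s\in S_I$ and $t\in T_I$, put
$$A_s(i)=\Delta(s,b,e_i),\qquad B_t(i)=\max_{j\ge i}\Delta(a,t,e_j),\qquad C(s,t)=\max_j\Delta(s,t,e_j).$$
The function $B_t$ is nonincreasing. By Lemma 5(2),
$$C(s,t)=0\quad\text{for } t\in T_I\setminus U(s).\tag{1}$$

**Lemma 6.** For $t\in U(s)$, we have $\Delta(s,t,e_i)=\min\{A_s(i),B_t(i),C(s,t)\}$.

*Proof.* Appending $\pi(b,t)$ to a shortest $s$–$b$ path in $G-e_i$ shows that $\Delta(s,t,e_i)\le A_s(i)$. Similarly, prepending $\pi(s,a)$ shows that $\Delta(s,t,e_i)\le\Delta(a,t,e_i)\le B_t(i)$. The bound by $C(s,t)$ holds by definition.

For the reverse inequality we may assume that $G-e_i$ has a shortest $s$–$t$ path $R$. Let $\lambda$ be its length.

- Suppose $R$ contains a vertex $v$ of $I$ after $e_i$. Then $R[s,v]$ followed by $I[v,b]$ avoids $e_i$ and has length at most $\lambda-d(b,t)$. So $A_s(i)\le\Delta(s,t,e_i)$.
- Suppose it does not, but it contains a vertex $v$ of $I$ before $e_i$. Then $I[a,v]$ followed by $R[v,t]$ avoids every $e_j$ with $j\ge i$ and has length at most $\lambda-d(s,a)$. So $B_t(i)\le\Delta(s,t,e_i)$.
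- Otherwise $R$ avoids $I$, so $C(s,t)\le\Delta(s,t,e_i)$. ∎

The DSO gives all the arrays $A_s$ and $B_t$ in time $O(q(|S_I|+|T_I|))$.

For $t\in U(s)$ we can then find $C(s,t)$ in $O(\log n)$ time. By Lemma 6, $C(s,t)=\Delta(s,t,e_j)$ for any $j$ that maximizes $\min\{A_s(j),B_t(j)\}$. Precompute the nondecreasing function $\bar A_s(i)=\max_{j\le i}A_s(j)$. Binary search finds an $i$ maximizing $\min\{\bar A_s(i),B_t(i)\}$. An index $j\le i$ with $A_s(j)=\bar A_s(i)$ is then a maximizer of the required kind.

By Lemma 5(3), all of this takes expected time $\tilde O(n^2)$ over all intervals. It remains to compute, for every $s\in S_I$ and $i\le q$,
$$M(s,i)=\max_{t\in U(s)}\Big(d(b,t)+\min\{A_s(i),B_t(i),C(s,t)\}\Big).\tag{2}$$
Indeed, $d(s,b)+M(s,i)=\max_{t\in U(s)}d_{G-e_i}(s,t)$. We initialize every table entry of $s$ to $\operatorname{ecc}_G(s)$, and raise the entry for $(s,e_i)$ to this value whenever it is larger. By Lemma 5(1), the table is exact once every interval has been processed.

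**Tokens.** Let $\operatorname{last}(t,\ell)$ be the largest $i$ with $B_t(i)\ge\ell$, or $0$ if there is none. It can be found by binary search. A *token* is a pair $(t,\ell)$. For a set $\mathcal K$ of tokens, define
$$\operatorname{val}_{\mathcal K}(i,x)=\max\{\,d(b,t)+\min(x,\ell)\;:\;(t,\ell)\in\mathcal K,\ \operatorname{last}(t,\ell)\ge i\,\},$$
where the maximum of the empty set is $-\infty$.

Store each token as the point $(\operatorname{last}(t,\ell),\ell)$. Evaluating $\operatorname{val}$ takes two orthogonal range-maximum queries. One maximizes $d(b,t)$ over $\ell\ge x$, and the other maximizes $d(b,t)+\ell$ over $\ell<x$. A segment tree of balanced search trees supports insertions, deletions and evaluations in $O(\log^2n)$ time.

### 3.3 Part (a): undirected graphs

Neighbouring sources have almost the same values $C(s,\cdot)$. This lets us carry one token set from source to source instead of rebuilding it.

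Let $V_t$ be the set of values taken by $B_t$, so $|V_t|\le q$. Define
$$\mathcal K_s=\{(t,\ell): t\in U(s),\ \ell\in V_t\cup\{C(s,t)\},\ \ell\le C(s,t)\}.$$
A token satisfies $\operatorname{last}(t,\ell)\ge i$ exactly when $\ell\le B_t(i)$. For $t\in U(s)$, the largest such $\ell$ in $\mathcal K_s$ is $\min\{B_t(i),C(s,t)\}$. Hence
$$M(s,i)=\operatorname{val}_{\mathcal K_s}(i,A_s(i)).\tag{3}$$

Arrange $S_I$ as a tree rooted at $a$. The parent of $s\ne a$ is the next vertex $p$ on $\pi(s,a)$, which also lies in $S_I$. The edge $sp$ is not in $I$, so it survives in every $G-e_i$. As it is undirected, the distances from $s$ and from $p$ to any vertex differ by at most $W$, both in $G$ and in $G-e_i$. Therefore
$$|C(s,t)-C(p,t)|\le2W\quad\text{for all }t\in T_I.\tag{4}$$

A parent may have many children, so each move must be charged to the child. For this reason we carry only the subset
$$\mathcal K^\circ_s=\{(t,\ell): t\in T_I,\ \ell\in V_t,\ 2W<\ell\le C(s,t)\}.$$
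By (1), $\mathcal K^\circ_s\subseteq\mathcal K_s$. The difference $\mathcal K_s\setminus\mathcal K^\circ_s$ has at most $2W+2$ tokens for each $t\in U(s)$.

Let $s$ have parent $p$, and let $(t,\ell)$ lie in exactly one of $\mathcal K^\circ_s$ and $\mathcal K^\circ_p$. Then one of $C(s,t)$ and $C(p,t)$ exceeds $2W$. By (4) both are positive, so $t\in U(s)$ by (1). Moreover, $\ell$ is an integer larger than one of these two values and at most the other, which leaves at most $2W$ choices. So the symmetric difference can be listed in time $\tilde O(W|U(s)|)$ by scanning $U(s)$.

The algorithm builds $\mathcal K^\circ_a$, which has at most $q|T_I|$ tokens. It then traverses the tree depth first, maintaining $\mathcal K^\circ_s$ for the current vertex $s$. On the first visit to $s$ it does the following:

1. Insert $\mathcal K_s\setminus\mathcal K^\circ_s$.
2. Evaluate (3) for all $i$.
3. Delete the tokens inserted in step 1.

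Each tree edge is crossed twice, so the time spent on $I$ is
$$\tilde O\Big(|I|(|S_I|+|T_I|)+W\sum_{s\in S_I}|U(s)|\Big).$$
By Lemma 5(3), the expected total is $\tilde O(Wn^2)$. ∎

### 3.4 Part (b): general graphs

For $t\in U(s)$, let $\tau(s,t)=\operatorname{last}(t,C(s,t))$. If $i\le\tau(s,t)$, the term $B_t(i)$ can be dropped from (2). If $i>\tau(s,t)$, the term $C(s,t)$ can be dropped.

Targets of the first kind contribute $\operatorname{val}_{\mathcal K}(i,A_s(i))$, where $\mathcal K=\{(t,C(s,t)):t\in U(s)\}$. Computing these contributions takes expected time $\tilde O(n^2)$ overall.

For the second kind, split each index range $(\tau(s,t),q]$ into $O(\log n)$ dyadic blocks. For a block $J$, let $X_J$ be the Boolean $S_I\times T_I$ matrix marking the pairs $(s,t)$ that use $J$. Over all $I$ and $J$, these matrices have $\tilde O(n^2)$ ones in expectation. For each $s\in S_I$ and $i\in J$ we need
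$$\max\{\,d(b,t)+\min(A_s(i),B_t(i))\;:\;X_J[s,t]=1\,\}.\tag{5}$$

Put $h=\lceil n^{(\omega-1)/2}\rceil$. If $|J|\le h$, try every one-entry of $X_J$ with every $i\in J$. This costs $\tilde O(n^2h)$ overall.

If $|J|>h$, we use bucketing, as in the algorithms for dominance and $(\max,\min)$ products [Mat91, DP09]. For each $i\in J$, sort $T_I$ by $B_t(i)$. For every dyadic piece of this order, make two lists of its elements. One is sorted by decreasing $d(b,t)$, and the other by decreasing $d(b,t)+B_t(i)$.

Each of the sets $\{t:B_t(i)\ge A_s(i)\}$ and $\{t:B_t(i)<A_s(i)\}$ is a union of $O(\log n)$ pieces. Use the first kind of list for the former set and the second kind for the latter. Then (5) reduces to finding, in each of $O(\log n)$ lists, the first $t$ with $X_J[s,t]=1$.

Lists of length at most $h$ are scanned directly. Cut every longer list into consecutive buckets of $h$ elements, the last possibly shorter. Over all $i\in J$ this gives $\tilde O(|J||T_I|/h)$ buckets. Multiply $X_J$ by the incidence matrix between $T_I$ and the buckets. The product shows which buckets contain a valid $t$ for each $s$. We find the first such bucket in a list and scan it, in time $O(n/h+h)=O(h)$. All the scans together cost $\tilde O(h\sum_I|I||S_I|)$, which is $\tilde O(n^2h)$ in expectation.

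It remains to bound the cost of the products. Let $N_I=|S_I|+|T_I|\le2n$. Since $|J|>h$, the product for $J$ splits into $\tilde O(|J|/h)$ square products of dimension $N_I$. The dyadic blocks of $I$ have total length $\tilde O(|I|)$. So all the products cost
$$\frac{n^{\omega-1+o(1)}}{h}\sum_I|I|\,N_I,$$
which has expectation $n^{\omega+1+o(1)}/h$. Both this term and $\tilde O(n^2h)$ are $n^{(3+\omega)/2+o(1)}$. ∎

### 3.5 Part (c): approximation in unweighted digraphs

Fix $s$, and put $D=\operatorname{ecc}_G(s)$ and $k=\lfloor\varepsilon D\rfloor+1$. Group the vertices by their depth modulo $k$ in the tree of $s$. Let $Z$ be a smallest group, so $|Z|\le n/k$.

For a tree edge $e$ with head $y$, let $Z_e$ consist of $y$ and its descendants in $Z$. Let $E$ be the maximum of $D$ and the values $d_{G-e}(s,z)$ for $z\in Z_e$. Every descendant of $y$ is at most $k-1$ tree edges below some vertex of $Z_e$. Therefore
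$$E\le\operatorname{ecc}_{G-e}(s)\le E+k-1\le(1+\varepsilon)E.$$
We store $E+k-1$. Each vertex of $Z$ lies below at most $D$ edges, so the source $s$ needs at most $n+Dn/k=O(n/\varepsilon)$ DSO queries. ∎

## 4. Proof of Theorem 3

We combine the grouping of cliques from [NP85] with a path whose exits become successively cheaper, a device from replacement-path lower bounds such as [VW10].

Assume $\delta<1$. Choose an integer $a\ge\max\{5/\delta,1/\beta\}$, and put $b=\lfloor\beta a\rfloor$ and $k=2a+b$. Let $\Gamma$ be an $N$-vertex instance of $k$-Clique.

A vertex *conflicts* with a clique if it is not adjacent to all of its vertices. In particular, a member of a clique conflicts with it. Two cliques are *compatible* if no vertex of one conflicts with the other. So $\Gamma$ has a $k$-clique exactly when it has two $a$-cliques and a $b$-clique that are pairwise compatible.

List the $b$-cliques as $F_1,\dots,F_L$. We may assume $1\le L\le N^b$. Both constructions contain:

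- a *source* and a *target* for each $a$-clique;
- a path $p_1,\dots,p_{L+1}$ with edges $e_i=p_ip_{i+1}$, and an edge from every source to $p_1$;
- vertices $c_v$ and $r_v$ for each $v\in V(\Gamma)$;
- an edge from a source $s$ to $c_v$ whenever $v$ conflicts with $s$;
- edges from $c_v$ and $r_v$ to a target $t$ whenever $v\in t$;
- dummy vertices that bring the final vertex count to $n=\Theta(N^{a+1})$.

We complete each construction so that it has $O(n)$ edges and, for suitable thresholds $\theta_i$, the following holds.

> (†) For every source $s$, we have $\operatorname{ecc}_{G-e_i}(s)>\theta_i$ if and only if some target is compatible with both $s$ and $F_i$.

**(a) Undirected weighted graphs.** Put $K=8L$. Add a vertex $z$ adjacent to all other non-target vertices. Give the edges $e_i$ weight 1, and all other edges so far weight $K$. Whenever $v$ conflicts with $F_j$, add an *exit* edge $p_jr_v$ of weight $K-2j$. Set $\theta_i=3K-i-1$, which is at least $2K$.

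In $G-e_i$, all non-targets and all targets incompatible with $s$ are within distance $2K$ of $s$. A target $t$ incompatible with $F_i$ is reached by a path $s,p_1,\dots,p_i,r_v,t$ of length $\theta_i$.

Now let $t$ be compatible with both, and consider a simple $s$–$t$ path in $G-e_i$. Call every edge other than $e_1,\dots,e_L$ *heavy*. The first and last edges of the path are heavy, and neither is an exit.

- A path with at least four heavy edges has length at least $4(K-2L)=3K$.
- A path with three heavy edges and no exit has length at least $3K$.
- A path with only two heavy edges would be $s,c_v,t$. This is impossible because $t$ is compatible with $s$.
- A path with three heavy edges, one of them an exit, is $s,p_1,\dots,p_j,r_v,t$ with $j\le i$. Since $t$ is compatible with $F_i$, we have $j<i$. Its length is $3K-j-1>\theta_i$.

This proves (†). For large $N$, all weights are at most $8L\le n^\beta$.

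**(b) Unweighted digraphs.** Direct the common edges as listed, and add a vertex $r_*$. For each $v\in V(\Gamma)\cup\{*\}$, add a directed path with $2L$ edges ending at $r_v$, called *rail* $v$. If $v=*$ or $v$ conflicts with $F_j$, add an edge from $p_j$ to the vertex of rail $v$ that is $2(L-j)$ steps before $r_v$. Finally, add edges from $r_*$ to all other non-targets, and from all other vertices to $p_1$. The graph is strongly connected. Set $\theta_i=2L+2-i$.

The route from $s$ that leaves the path at $p_j$ and follows rail $v$ reaches $r_v$ in $2L+1-j$ steps. In $G-e_i$, a path that has not yet visited $r_*$ can use only exits $j\le i$. Hence $d_{G-e_i}(s,r_*)=\theta_i-1$. So all non-targets are within distance $\theta_i$, while every path to a target through $r_*$ is longer than $\theta_i$.

A shortest path from $s$ can enter $p_1$ only on its first edge. If it avoids $r_*$ and ends at a target $t$, it therefore has one of two forms.

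- It is $s,c_v,t$. Such a path exists exactly when $t$ is incompatible with $s$.
- It follows one rail from some $p_j$ with $j\le i$, and has length $2L+2-j$. A path of this form with length at most $\theta_i$ exists exactly when $t$ is incompatible with $F_i$.

This proves (†). For large $N$ we have $\theta_i<n^\beta$, so stretch $1+n^{-\beta}$ distinguishes values at most $\theta_i$ from values at least $\theta_i+1$.

**Running time.** Build the graph in $O(N^{a+1})$ time, and query $(s,e_i)$ for every compatible pair $(s,F_i)$. By (†), this decides $k$-Clique. As exponents of $N$, the preprocessing and the queries cost
$$(a+1)(2+\beta-\delta)\le k+4-\delta a\qquad\text{and}\qquad a+b+(a+1)(1-\delta)\le k+1-\delta a.$$
Both are at most $k-1$, contradicting the hypothesis. ∎

## 5. Proof of Theorem 4

Write $D_e=\operatorname{diam}(G-e)$.

**Large diameters.** A *$+2$ spanner* is a spanning subgraph that increases every distance by at most 2. One with $\tilde O(n^{3/2})$ edges can be built deterministically and combinatorially in $\tilde O(n^{5/2})$ time [ACIM99]. Let $H_1$ be such a spanner of $G$, let $H_2$ be one of $G-E(H_1)$, and put $H=H_1\cup H_2$. Following the approach of [BCPS15], we show that
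$$d_{H-e}(u,w)\le d_{G-e}(u,w)+6.\tag{6}$$

The ends of an edge outside $H_1$ are joined by a path of length at most 3 in $H_1$ and by another in $H_2$. These paths are edge-disjoint. So the ends of every edge of $G-e$ are within distance 3 in $H-e$.

Let $e=xy$, and colour each vertex $v$ according to whether $d_{H_1}(v,x)<d_{H_1}(v,y)$. A shortest path of $H_1$ between vertices of the same colour avoids $e$.

Take a shortest $u$–$w$ path in $G-e$, and let $p$ be its last vertex with the colour of $u$. If $p=w$, the additive error is at most 2. Otherwise the next vertex $p'$ has the colour of $w$. Replacing the parts from $u$ to $p$, from $p$ to $p'$, and from $p'$ to $w$ adds at most 2 each. This proves (6).

Compute all values $E_e=\operatorname{diam}(H-e)$ by Theorem 2(a), using the deterministic version of the DSO in [BK09]. The ranking affects only the running time. We take it from the advice and reject if the $\tilde O(n^{5/2})$ time bound is exceeded.

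If $E_e\ge21$, answer $E_e$. This is valid because $D_e\le E_e$ and $D_e\ge E_e-6\ge\frac57E_e$. For every remaining query we have $D_e\le20$. The rest of the preprocessing is done only if such an edge $e$ exists, and then $\operatorname{diam}(G)\le20$.

**The advice.** For each pair of vertices, the advice lists at most 21 paths between them, each of length at most 20. We check that they are paths of $G$.

For an edge $e$, let $c_e$ be the maximum, over all pairs, of the length of the shortest listed path for that pair that avoids $e$. This length is $\infty$ if there is no such path. We always have $c_e\ge D_e$. Only the edges of a pair's shortest listed path can change that pair's contribution. So all values $c_e$, each with a maximizing pair, can be found in $O(n^2)$ time.

Honest advice lists a shortest path for each pair. For each edge of that path, it also lists a shortest path avoiding the edge, provided its length is at most 20. Then, whenever $D_e\le20$, the maximizing pair $(u,w)$ satisfies $c_e=d_{G-e}(u,w)=D_e$.

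**Auxiliary data.** Call a vertex *high* if its degree is at least $\sqrt n$, and *low* otherwise. Let $G_0$ consist of the $O(n^{3/2})$ edges with a low endpoint.

Split each high vertex's neighbourhood into two halves, and let $S$ be a greedy hitting set of all these halves. Then $|S|=\tilde O(\sqrt n)$, and every high vertex has a neighbour in $S$ in every graph $G-e$.

For each $z\in S$, compute all values $d_{G-e}(z,v)$ level by level, as in [HLNV17]. Deleting an edge of the breadth-first tree of $z$ changes distances only in the subtree below it. These are found by Dijkstra's algorithm on the vertices of that subtree, initialized from the surviving edges that enter it. The subtrees at one level are disjoint, and there are at most 20 levels. So each $z$ costs $\tilde O(m)$, and the total is $\tilde O(n^{5/2})$.

**Queries.** Let $c=c_e$, let $(u,w)$ be its maximizing pair, and put $\lambda=d_{G-e}(u,w)\le D_e$. We answer $c$ unless the relevant test below rejects.

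1. **Case $c\le3$.** Reject if $\lambda<c$. This requires checking only paths of length at most 2, which takes $O(n)$ time. Passing proves $D_e\ge c$.

2. **Case $4\le c\le6$, with $u$ or $w$ high.** Say $u$ is high, and let $z\in S$ be a neighbour of $u$ in $G-e$. Reject if $d_{G-e}(z,w)\le c-2$. Passing proves $D_e\ge c-1$.

3. **Case $4\le c\le6$, with $u$ and $w$ both low.** Search to depth 2 from both vertices in $G-e$, in $O(n^{3/2})$ time. Since $c-2\le4$, this decides whether $\lambda\le c-2$. Reject if so. Passing proves $D_e\ge c-1$.

4. **Case $c\ge7$, including $c=\infty$.** In $\tilde O(n^{3/2})$ time compute
$$\rho=\min\Big\{d_{G_0-e}(u,w),\ \min_{z\in S}\big(d_{G-e}(u,z)+d_{G-e}(z,w)\big)\Big\}.$$
A shortest $u$–$w$ path in $G-e$ either lies in $G_0$ or contains a high vertex. Hence $\lambda\le\rho\le\lambda+2$. Reject if $\rho<c$. Passing proves $D_e\ge c-2$.

In every case, passing implies $D_e\le c\le\frac75D_e$. With honest advice we have $\lambda=c$, and no test rejects. ∎
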